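\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Weinstein conjecture for Hamiltonian PDEs]{The failure of the Weinstein conjecture for Hamiltonian PDEs with smoothing nonlinearity and a sharp center theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Weinstein conjecture, the Weinstein--Moser theorem and the almost existence theorem do not extend to Hamiltonian PDEs with discrete spectrum and compact nonlinearity. On any compact manifold, the Klein--Gordon and Schr\"odinger equations with Baire generic mass have arbitrarily small autonomous smoothing perturbations whose energy levels are convex and carry no periodic orbit, and even no invariant probability measure. For a non-resonant linear part, we determine exactly when this can happen.
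\end{abstract}

\maketitle

\section{Introduction}

Let $H:\C^n\to\R$ be a smooth Hamiltonian. The solutions of the associated system
$$i\dot z_k=\frac{\partial H}{\partial \bar z_k}(z),\qquad k=1,\dots,n,$$
stay on the level sets of $H$, and a classical problem asks which levels carry a periodic solution. Near a non-degenerate minimum all of them do, by the theorem of Weinstein and Moser \cite{W73,Mo76}, which removes the non-resonance assumption from Lyapunov's center theorem. So does every compact convex or starshaped regular level \cite{W78,R78a}. The \textit{Weinstein conjecture} \cite{W79} predicts the same for all compact hypersurfaces of contact type, and was proved in $\C^n$ by Viterbo \cite{V87}. Without any geometric assumption, almost every level of a proper Hamiltonian carries a periodic solution \cite{HZ87,S90}. None of these results involves an arithmetic condition.

In this paper we ask whether any of them survives for Hamiltonian PDEs. Linear equations with continuous spectrum have no periodic solutions, so the question is meaningful only under some compactness assumption. The natural one was singled out by Kuksin \cite{K95}: the linear part has discrete spectrum and the nonlinearity is compact. For such equations he extended the Hofer--Zehnder capacity, which in finite dimension is defined by means of periodic orbits, and proved the non-squeezing theorem.

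We work in the most regular version of this setting. Fix \textit{frequencies} $\omega_k>0$, $k\in\N=\{1,2,\dots\}$, such that
\begin{equation}\label{weyl}
\sum_k\omega_k^{-d}<\infty\quad\text{for some }d>0.
\end{equation}
Set $w_k:=1+\omega_k$, and let $\HH^s$ be the space of complex sequences with $\|z\|_s^2:=\sum_k w_k^{2s}|z_k|^2<\infty$, regarded as a real Hilbert space. We call $h:\bigcup_s\HH^s\to\R$ \textit{smoothing} if, for every $r\in\N$, it is smooth on $\HH^{-r}$ and
$$|h|_r:=\max_{0\le i\le r}\ \sup_{z\in\HH^{-r}}\|\diff^ih(z)\|<\infty,$$
where $\|\cdot\|$ is the norm of multilinear forms on $\HH^{-r}$. The Hamiltonian
$$H=Q+h,\qquad Q(z):=\sum_k\omega_k|z_k|^2,$$
is defined on the \textit{energy space} $\HH^{1/2}$, where it generates a global flow through
\begin{equation}\label{pde}
i\dot z_k=\omega_kz_k+\frac{\partial h}{\partial\bar z_k}(z),\qquad k\in\N.
\end{equation}
By a solution we always mean one in the energy space.

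Periodic solutions of Hamiltonian PDEs have been found by variational methods \cite{R78b}, by KAM theory and Newton's method \cite{K93,CW93}, and by Lyapunov--Schmidt reduction \cite{Ba00,BB03}. For time-periodic smoothing nonlinearities they have also been found by Floer theory \cite{FL23}. All these approaches need arithmetic information on the period. When the energy is prescribed, however, the period is free, and there are infinitely many normal modes from which a solution may bifurcate. One could therefore hope that, as in finite dimension, every convex level carries a periodic solution, or at least that some level does. As far as we know, this has remained open. We answer it in the negative for all frequencies satisfying the following Liouville condition:
\begin{itemize}
\item[(L)] For all $j,l\in\N$ there exist $k,N\in\N$ with $\omega_k\ge l$ and $0<|\omega_k-N\omega_j|\le\omega_k^{-l}$.
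\end{itemize}

\begin{thm}\label{thm:1}
Assume {\rm (L)}. For every $r\in\N$ and $\eta>0$ there is a smoothing function $h$ with $|h|_r\le\eta$, vanishing to infinite order at the origin, such that $H=Q+h$ is uniformly convex on $\HH^{1/2}$ and every solution of \eqref{pde} satisfies
\begin{equation}\label{rage}
\lim_{T\to+\infty}\frac1T\int_0^T\|z(t)\|_0^2\,\diff t=0,
\end{equation}
uniformly for $z(0)$ in bounded subsets of $\HH^{1/2}$. Moreover:
\begin{enumerate}[\rm (i)]
\item no non-zero solution has a precompact forward orbit in $\HH^{1/2}$; in particular, none is periodic, quasi-periodic or almost periodic;
\item the Dirac measure at the origin is the only invariant Borel probability measure on $\HH^{1/2}$;
\item if $s>\frac12$ and $0\neq z(0)\in\HH^s$, then $\frac1T\int_0^T\|z(t)\|_s\,\diff t\to+\infty$.
\end{enumerate}
\end{thm}

The positive levels of $H$ are transverse to the radial Liouville vector field, and every Galerkin truncation of $H$ has a periodic orbit on each of them. Nevertheless the full system has none, whatever the energy and the period. Property \eqref{rage} is the one that characterizes continuous spectrum for linear equations; here it holds although the spectrum is discrete.

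Condition (L) cannot be dropped. Consider the Diophantine condition
\begin{itemize}
\item[(D)] There exist $j\in\N$ and $\gamma,\tau>0$ with $|\omega_k-N\omega_j|\ge\gamma\,\omega_k^{-\tau}$ for all $k\ne j$ and $N\in\N$.
\end{itemize}

\begin{thm}\label{thm:2}
Assume {\rm (D)}, and let $h$ be any smoothing function with $\diff h(0)=0$ and $\diff^2h(0)=0$. Then \eqref{pde} has a sequence of non-constant periodic solutions converging uniformly to the origin in every $\HH^s$.
\end{thm}

Call the frequencies \textit{non-resonant} if $\omega_k/\omega_j\notin\N$ whenever $k\neq j$. In this case exactly one of (L) and (D) holds. Thus, for non-resonant frequencies, \textit{every smoothing perturbation of order at least three has a non-constant periodic solution if and only if {\rm (D)} holds.}

Both alternatives occur for the standard equations. Let $M$ be a compact connected Riemannian manifold of positive dimension, and let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\Delta$, with Dirichlet conditions if $\partial M\ne\emptyset$. For $m,\nu>0$ the frequencies
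\begin{equation}\label{freq}
\omega_k=(\lambda_k+m)^\nu
\end{equation}
satisfy \eqref{weyl} by Weyl's law. For $\nu=1$, system \eqref{pde} is a perturbation of the Schr\"odinger equation $iu_t=(-\Delta+m)u$, written in a basis of eigenfunctions. For $\nu=\frac12$ it is a perturbation of the Klein--Gordon equation $u_t=v$, $v_t=\Delta u-mu$, written in the variable
$$z=\tfrac1{\sqrt2}\big((-\Delta+m)^{1/4}u+i(-\Delta+m)^{-1/4}v\big).$$

\begin{thm}\label{thm:3}
Fix $M$ and $\nu>0$, and consider the frequencies \eqref{freq}. The conclusion of Theorem \ref{thm:1} holds for a residual set of masses $m\in(0,+\infty)$, and the conclusion of Theorem \ref{thm:2} holds for almost every $m$.
\end{thm}

If one also allows a small smoothing change of the linear part, then counterexamples exist for all frequencies; see Remark \ref{rmk:all}. We stress that our nonlinearity is non-local and only $C^\infty$, and that in the Klein--Gordon case it depends on both $u$ and $v$. We do not know whether there are local or real analytic examples.

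The proof of Theorem \ref{thm:1} uses the approximation by conjugation method of Anosov and Katok \cite{AK70}, which Katok \cite{Ka73} applied to Hamiltonian flows. In order to keep the frequencies fixed we need polynomial bounds on the conjugacies, an idea that we take from Fayad and Saprykina \cite{FS05}. In finite dimension the method cannot remove the normal modes. Here, each conjugacy couples all the modes used so far to new, almost resonant ones, in such a way that every orbit keeps on average a definite share of its energy in the new modes. In the limit the normal modes escape to infinite frequency. Transfer of energy to high frequencies along special or generic solutions is known for several Hamiltonian equations, see \cite{Bo96,CKSTT10,GG17}; the point of Theorem \ref{thm:1} is that no non-zero solution is exempt. The proof of Theorem \ref{thm:2} follows the Lyapunov--Schmidt scheme of \cite{CW93,Ba00}, with an intermediate value argument in place of a twist condition.

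\vspace{2mm}

\textbf{Structure of the paper.} Section \ref{s:2} contains the basic facts on \eqref{pde} and the elementary conjugacy. In Section \ref{s:3} we deduce Theorems \ref{thm:1} and \ref{thm:3} from an energy transfer inequality, which is proved in Section \ref{s:4}. Section \ref{s:5} is devoted to Theorem \ref{thm:2}.

\section{The Hamiltonian system}\label{s:2}

\subsection{The setting}
By \eqref{weyl} we have $\omega_k\to+\infty$. We set
$$\omega_*:=\min_k\omega_k,\qquad Q_n(z):=\sum_{k\le n}\omega_k|z_k|^2,$$
so that $\omega_*\|z\|_0^2\le Q(z)\le\|z\|_{1/2}^2$, and $\sqrt Q$ is an equivalent norm on $\HH^{1/2}$. The norms $|\cdot|_r$ increase with $r$ and turn the smoothing functions into a Fr\'echet space. We write $\nabla h:=(\partial h/\partial\bar z_k)_k$, so that
$$\diff h(z)\xi=2\re\sum_k\overline{(\nabla h(z))_k}\,\xi_k.$$
If $h$ is smoothing, then $\nabla h:\HH^{s}\to\HH^{s'}$ is bounded together with all its derivatives, for all $s,s'\in\R$. For $s=s'=\frac12$, its supremum and its Lipschitz constant are at most $|h|_2$.

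\begin{lem}\label{lem:flow}
Let $h$ be smoothing. Then \eqref{pde} defines a continuous global flow on $\HH^s$ for every $s\ge\frac12$, and this flow preserves $H$. Suppose in addition that $h(0)=0$, $\diff h(0)=0$ and $|h|_2\le\min\{1,\omega_*\}$. Then
\begin{equation}\label{convex}
\diff^2H(z)[\xi,\xi]\ge Q(\xi),\qquad |h(z)|\le\tfrac12Q(z),\qquad\forall z,\xi\in\HH^{1/2}.
\end{equation}
Furthermore, if $\tilde h$ is smoothing and $z,\tilde z$ are solutions for $Q+h$ and $Q+\tilde h$ with $z(0)=\tilde z(0)$, then
\begin{equation}\label{gronwall}
\|z(t)-\tilde z(t)\|_{1/2}\le e^t\,|h-\tilde h|_2,\qquad\forall t\ge0.
\end{equation}
\end{lem}

\begin{proof}
The linear flow $e^{-it\omega}$ is isometric and $\nabla h$ is globally Lipschitz on $\HH^s$. Hence Duhamel's equation
$$z(t)=e^{-it\omega}z(0)-i\int_0^te^{-i(t-t')\omega}\nabla h(z(t'))\,\diff t'$$
has a unique global solution, which depends continuously on $z(0)$, and \eqref{gronwall} follows from Gronwall's lemma. A solution is of class $C^1$ in $\HH^{-1/2}$, and with $G:=\nabla h(z)$ we have
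$$\frac{\diff}{\diff t}h(z)=2\sum_k\omega_k\im(\bar G_kz_k),\qquad\frac{\diff}{\diff t}\,\omega_k|z_k|^2=-2\omega_k\im(\bar G_kz_k).$$
The series converges locally uniformly in $t$, so $H$ is preserved. Finally, \eqref{convex} follows from $|\diff^2h(z)[\xi,\xi]|\le\omega_*\|\xi\|_0^2\le Q(\xi)$.
\end{proof}

\subsection{Small divisors}
The next lemma collects what we need on the two arithmetic conditions.

\begin{lem}\label{lem:div}
Non-resonant frequencies satisfy exactly one of {\rm (L)} and {\rm (D)}. The frequencies \eqref{freq} satisfy {\rm (L)} for a residual set of $m>0$, and {\rm (D)} for almost every $m>0$.
\end{lem}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\subsection{Coupling two modes}
On $\C^2$, with coordinates $(a,b)$, we consider for $N\in\N$ the function
$$I:=|a|^2+N|b|^2.$$
We now construct a symplectomorphism which preserves $I$ and moves every orbit of a linear flow, on average, away from the axis $\{b=0\}$. It is essential that the constant $\theta$ below depends neither on $\epsilon$ nor on $N$.

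\begin{lem}\label{lem:two}
There is $\theta\in(0,1]$ with the following property. For all $\epsilon\in(0,1)$ and $N\in\N$ there is a compactly supported symplectomorphism $\Psi=\Psi_{\epsilon,N}$ of $\C^2$ such that:
\begin{enumerate}[\rm (i)]
\item $I\circ\Psi=I$, and $\Psi$ is the identity near the origin;
\item the function $g_{\epsilon,N}:=|b|^2\circ\Psi^{-1}-|b|^2$ satisfies $\|g_{\epsilon,N}\|_{C^r}\le C(\epsilon,r)N^{2r}$ for all $r\in\N$;
\item if $\omega,\omega'\in\R$ satisfy $\delta:=\omega'-N\omega\neq0$, and $I(a_0,b_0)\le1/\epsilon$, then
$$t\mapsto\big(N|b|^2\circ\Psi\big)(e^{-i\omega t}a_0,e^{-i\omega't}b_0)$$
is $2\pi/|\delta|$-periodic, with mean value at least $\theta I(a_0,b_0)-\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $F_0:\C\to\R$, compactly supported in the open unit disc, such that the time-one map $\psi$ of $i\dot\xi=\partial F_0/\partial\bar\xi$ does not fix the origin. A small multiple of a cut-off of $\im\xi$ will do. Set
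$$\theta:=\min_{0\le\rho\le1}\frac1{2\pi}\int_0^{2\pi}|\psi(\rho e^{is})|^2\,\diff s.$$
The integral is continuous in $\rho$. It is positive for $\rho=0$ because $\psi(0)\neq0$, and for $\rho>0$ because $\psi$ is injective. Hence $0<\theta\le1$.

On $\{a\neq0\}$ we define
$$\beta:=\sqrt N\,b\,\big(\bar a/|a|\big)^N,$$
so that $|\beta|^2=N|b|^2$ and $|a|^2=I-|\beta|^2$. We use the Poisson bracket
$$\{f,g\}:=-i\sum_{z\in\{a,b\}}\big(\partial_zf\,\partial_{\bar z}g-\partial_{\bar z}f\,\partial_zg\big),$$
for which $\dot f=\{f,g\}$ along the flow of $g$. The function $\beta$ is invariant under the flow $(e^{-it}a,e^{-iNt}b)$ of $I$, and it depends on $a$ only through $\arg a$. Therefore
\begin{equation}\label{brackets}
\{\beta,I\}=0,\qquad\{\beta,\bar\beta\}=-iN.
\end{equation}
Pick $\chi\in C_c^\infty((0,+\infty))$ with $\chi=1$ on $[\epsilon,1/\epsilon]$, and set
$$F(I,\beta):=\chi(I)\,I\,F_0(\beta/\sqrt I).$$
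As a function of $(I,\beta)$, it is independent of $N$ and has compact support in $U:=\{|\beta|^2<I\}\subset\R\times\C$. Hence $F(I,\beta)/N$ extends by zero to a smooth function on $\C^2$, supported in a compact set of the form
$$K=\{|a|\ge c,\ I\le C\},$$
where $c,C>0$ depend only on $\epsilon$. Let $\Psi$ be the time-one map of its Hamiltonian flow. By \eqref{brackets}, along this flow we have
\begin{equation}\label{reduced}
\dot I=0,\qquad i\dot\beta=\frac{\partial F}{\partial\bar\beta}(I,\beta).
\end{equation}
This proves (i).

System \eqref{reduced} does not involve $N$. Thus $g_{\epsilon,N}=\Gamma(I,\beta)/N$ for some $\Gamma\in C_c^\infty(U)$ independent of $N$, and $g_{\epsilon,N}$ is supported in $K$. On $K$, the derivatives of order $i\ge1$ of $I$ and $\beta$ are bounded by $C(\epsilon,i)N^{i+1}\le C(\epsilon,i)N^{2i}$. The chain rule gives (ii).

We prove (iii). If $a_0=0$, then the function in question is constant and equal to $I$. Let $a_0\ne0$. Along the linear flow $I$ is constant and $\beta(t)=e^{-i\delta t}\beta(0)$, so periodicity follows from \eqref{reduced}. If $I<\epsilon$, the bound on the mean value is trivial. If $\epsilon\le I\le1/\epsilon$, then \eqref{reduced} says that $\xi=\beta/\sqrt I$ solves $i\dot\xi=\partial F_0/\partial\bar\xi$. Our function then equals $I\,|\psi(e^{-i\delta t}\beta(0)/\sqrt I)|^2$, whose mean value is at least $\theta I$.
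\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:3}}\label{s:3}

In this section we show that Theorem \ref{thm:1} follows from the next statement. It says that the energy contained in the first $n_p$ modes forces a proportional amount of energy, on average, into the modes between $n_p$ and $n_{p+1}$.

\begin{thm}\label{thm:4}
Assume {\rm (L)}, and let $r\ge2$ and $0<\eta\le\min\{1,\omega_*\}$. There exist a smoothing function $h$ with $|h|_r\le\eta$ that vanishes to infinite order at the origin, integers $n_1<n_2<\dots$, and times $L_p>0$, such that
\begin{equation}\label{transfer}
\frac1{L_p}\int_0^{L_p}\big(Q_{n_{p+1}}-Q_{n_p}\big)(z(t))\,\diff t\ \ge\ \frac\theta{16}\,Q_{n_p}(z(0))-2^{-p}
\end{equation}
for every $p\in\N$ and every solution $z$ of \eqref{pde} with $3Q(z(0))\le2^p\omega_*$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $r\ge2$ and $\eta\le\min\{1,\omega_*\}$. Let $h$ be given by Theorem \ref{thm:4}. By \eqref{convex}, $H$ is uniformly convex and $\frac12Q\le H\le\frac32Q$. Conservation of energy then gives
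\begin{equation}\label{twosided}
\tfrac13Q(z(0))\le Q(z(t))\le3Q(z(0)),\qquad\forall t\in\R.
\end{equation}
Fix $B>0$, and let $z$ be any solution with $3Q(z(0))\le B$. For $T>0$ set
$$m_p:=\frac1T\int_0^TQ_{n_p}(z(t))\,\diff t,$$
so that $0\le m_p\le m_{p+1}\le B$. Choose $P$ with $3B\le2^P\omega_*$. For $p\ge P$ we can apply \eqref{transfer} to $z(t_0+\cdot)$ for every $t_0$. The integrand in \eqref{transfer} takes values in $[0,B]$, so averaging over $t_0\in[0,T]$ yields
$$\frac\theta{16}\,m_p-2^{-p}\le\frac1T\int_0^{T+L_p}\big(Q_{n_{p+1}}-Q_{n_p}\big)(z(t))\,\diff t\le m_{p+1}-m_p+\frac{BL_p}T.$$
Summing over $P\le p<P+q$, we obtain
$$\frac{q\theta}{16}\,m_P\le B+1+\frac BT\sum_{p=P}^{P+q-1}L_p,\qquad\forall q\in\N.$$
Choosing first $q$ and then $T$ large, we see that $m_P\to0$ as $T\to+\infty$, uniformly in $z$. Now
$$\frac1T\int_0^T\|z(t)\|_0^2\,\diff t\le\frac{m_P}{\omega_*}+\frac B{\min_{k>n_P}\omega_k},$$
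and $P$ can be taken arbitrarily large. This proves \eqref{rage}.

By \eqref{rage}, for every solution there are times $t_n\ge0$ with $\|z(t_n)\|_0\to0$. If the forward orbit is precompact in $\HH^{1/2}$, then $Q(z(t_n))\to0$, and \eqref{twosided} gives $z=0$. This proves (i).

Let $\mu$ be an invariant probability measure. The set $\{H\le E\}$ is bounded and invariant. Hence the integral of $\|\cdot\|_0^2$ over this set equals the integral of its time average over $[0,T]$, which tends to zero. Since $E$ is arbitrary, (ii) follows.

Finally, let $s>\frac12$ and $0\neq z(0)\in\HH^s$. The interpolation inequality $\|z\|_{1/2}^{2s}\le\|z\|_0^{2s-1}\|z\|_s$ and \eqref{twosided} give $\|z(t)\|_s\ge c\|z(t)\|_0^{1-2s}$ for some $c>0$. By Jensen's inequality,
$$\frac1T\int_0^T\|z(t)\|_s\,\diff t\ge c\,\Big(\frac1T\int_0^T\|z(t)\|_0^2\,\diff t\Big)^{\frac12-s},$$
and (iii) follows from \eqref{rage}.
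\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Combine Lemma \ref{lem:div} with Theorems \ref{thm:1} and \ref{thm:2}.
\end{proof}

\begin{rmk}\label{rmk:all}
For arbitrary frequencies, there are arbitrarily small rapidly decreasing sequences $(v_k)$ such that $\tilde\omega_k:=\omega_k+v_k$ satisfies (L). Indeed, consider the Fr\'echet space of real sequences with $\sup_kw_k^r|v_k|<\infty$ for all $r$, and its open subset $\{\sup_k|v_k|<\omega_*/2\}$. For fixed $j$ and $l$, the requirement in (L), with strict inequalities, is open. It is also dense: take $k$ large and $N:=\lfloor\tilde\omega_k/\tilde\omega_j\rfloor$, and replace $\tilde\omega_j$ by a number very close to, but different from, $\tilde\omega_k/N$. This changes one entry by $O(1/N)$. The claim follows from Baire's theorem.
\end{rmk}

\section{Proof of Theorem \ref{thm:4}}\label{s:4}

We obtain $H$ as a limit of Hamiltonians $H_p$ that are symplectically conjugate to $Q$. For these the transfer inequality can be checked explicitly, and the convergence will be fast enough to preserve it.

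\subsection{The key propositions}
We construct inductively integers $n_p$, times $L_p$, and symplectomorphisms $\Phi_p$ of $\C^{n_{p+1}}$. We let $\Phi_p$ act on sequences by leaving the remaining coordinates unchanged. We start with $n_1:=1$, $L_0:=0$ and $\Phi_0:=\mathrm{id}$.

Suppose that $n_p$, $L_{p-1}$ and $\Phi_{p-1}$ are given. Fix $\epsilon_p>0$ such that
\begin{equation}\label{eps}
\epsilon_p\le2^{-p},\qquad\epsilon_p\sum_{j\le n_p}\omega_j\le2^{-p}.
\end{equation}
For every $j\le n_p$ we shall choose $k_j>n_p$ and $N_j\in\N$, with the $k_j$ pairwise distinct and
\begin{equation}\label{detuning}
\delta_j:=\omega_{k_j}-N_j\omega_j,\qquad0<|\delta_j|\le\omega_*.
\end{equation}
The dependence of $k_j$, $N_j$ and $\delta_j$ on $p$ is omitted from the notation. Notice that \eqref{detuning} implies
\begin{equation}\label{comparable}
N_j\omega_j\le2\omega_{k_j}.
\end{equation}
Let $\Theta_p$ act as $\Psi_{\epsilon_p,N_j}$ on each of the disjoint pairs $(z_j,z_{k_j})$, $j\le n_p$, and trivially on the other coordinates. We set
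$$n_{p+1}:=\max_jk_j,\qquad L_p:=\max\Big\{L_{p-1},\ \max_j\frac{2\pi}{|\delta_j|}\Big\},\qquad\Phi_p:=\Phi_{p-1}\circ\Theta_p,$$
and
$$H_p:=Q\circ\Phi_p^{-1},\qquad h_p:=H_p-H_{p-1}.$$
By induction, $\Phi_p^{-1}$ is the identity near the origin, and its derivatives of each positive order are bounded.

\begin{prop}\label{prop:small}
At every step, $k_j$ and $N_j$ can be chosen so that $h_p$ is smoothing, depends only on the first $n_{p+1}$ coordinates, vanishes near the origin, and satisfies
\begin{equation}\label{small}
|h_p|_{r+p}\le\eta\,2^{-p}e^{-L_{p-1}}.
\end{equation}
\end{prop}

\begin{proof}
We have
$$\omega_j|z_j|^2+\omega_{k_j}|z_{k_j}|^2=\omega_j\big(|z_j|^2+N_j|z_{k_j}|^2\big)+\delta_j|z_{k_j}|^2,$$
and the expression in parentheses is preserved by $\Theta_p$. Let $\alpha_j$ be the $j$-th component of $\Phi_{p-1}^{-1}$. Since $\Phi_{p-1}$ does not change $z_{k_j}$, we obtain
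\begin{equation}\label{hp}
h_p(z)=\big(Q\circ\Theta_p^{-1}-Q\big)\big(\Phi_{p-1}^{-1}(z)\big)=\sum_{j\le n_p}\delta_j\,g_{\epsilon_p,N_j}\big(\alpha_j(z),z_{k_j}\big).
\end{equation}
This formula gives all the assertions except \eqref{small}.

Set $\rho:=r+p$. Below, $C$ denotes constants that may depend on the earlier steps, on $\epsilon_p$ and on $\rho$, but not on the present choice of the $k_j$ and $N_j$. On $\HH^{-\rho}$, the derivatives of order $1,\dots,\rho$ of the map $z\mapsto(\alpha_j(z),z_{k_j})$ are bounded by $Cw_{k_j}^\rho$. By Lemma \ref{lem:two}(ii), the chain rule and \eqref{comparable}, the norm $|\cdot|_\rho$ of the $j$-th term of \eqref{hp} is at most
$$C|\delta_j|\,N_j^{2\rho}\,w_{k_j}^{\rho^2}\le C|\delta_j|\,w_{k_j}^{\rho^2+2\rho}.$$
By (L), for every $l$ we can choose $(k_j,N_j)$ with $\omega_{k_j}\ge l$ and $0<|\delta_j|\le\omega_{k_j}^{-l}$. As $l\to+\infty$, the last bound tends to zero and $k_j\to+\infty$. Making this choice successively for $j=1,\dots,n_p$, each time with $l$ large enough, we meet all the requirements.
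\end{proof}

We fix such choices from now on. By \eqref{small}, Lemma \ref{lem:flow} applies to $H_{p-1}-Q=h_1+\dots+h_{p-1}$. This function depends only on the first $n_p$ coordinates, so \eqref{convex}, applied to the truncation of $z$, gives
\begin{equation}\label{partial}
|H_{p-1}(z)-Q(z)|\le\tfrac12Q_{n_p}(z).
\end{equation}

\begin{prop}\label{prop:transfer}
Let $x\in\HH^{1/2}$ satisfy $3Q(x)\le2^p\omega_*$, and let $z^p$ be the solution for the Hamiltonian $H_p$ with $z^p(0)=x$. Then
$$\frac1{L_p}\int_0^{L_p}\big(Q_{n_{p+1}}-Q_{n_p}\big)(z^p(t))\,\diff t\ \ge\ \frac\theta8\,Q_{n_p}(x)-2^{-p}.$$
\end{prop}

\begin{proof}
The system defined by $H_p$ is the product of a Hamiltonian system on $\C^{n_{p+1}}$ and of the linear system in the remaining coordinates. Since $\Phi_p$ is symplectic, $z^p(t)=\Phi_p(e^{-it\omega}\zeta)$ with $\zeta:=\Phi_p^{-1}(x)$. Set
$$y(t):=\Phi_{p-1}^{-1}(z^p(t))=\Theta_p(e^{-it\omega}\zeta).$$
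Then $y_k(t)=z^p_k(t)$ for $k>n_p$. In particular $Q_{n_p}(y(0))-Q_{n_p}(x)=H_{p-1}(x)-Q(x)$, and \eqref{partial} gives
\begin{equation}\label{y0}
Q_{n_p}(y(0))\ge\tfrac12Q_{n_p}(x),\qquad Q(y(0))\le\tfrac32Q(x).
\end{equation}
For $j\le n_p$, the quantity $I_j:=|y_j(t)|^2+N_j|y_{k_j}(t)|^2$ does not depend on $t$. By \eqref{comparable}, \eqref{y0} and \eqref{eps},
$$I_j\le\frac{2Q(y(0))}{\omega_j}\le\frac{3Q(x)}{\omega_*}\le2^p\le\frac1{\epsilon_p}.$$
By Lemma \ref{lem:two}(iii), the function $N_j|y_{k_j}|^2$ is therefore periodic, with period $2\pi/|\delta_j|\le L_p$ and mean value at least $\theta I_j-\epsilon_p$. It is non-negative, and whole periods cover at least half of $[0,L_p]$. Hence its average over $[0,L_p]$ is at least $\frac12(\theta I_j-\epsilon_p)$. Since $\omega_{k_j}\ge\frac12N_j\omega_j$ and $n_p<k_j\le n_{p+1}$, we conclude that
\begin{align*}
\frac1{L_p}\int_0^{L_p}\big(Q_{n_{p+1}}-Q_{n_p}\big)(z^p(t))\,\diff t
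&\ge\frac14\sum_{j\le n_p}\omega_j(\theta I_j-\epsilon_p)\\
&\ge\frac\theta4\,Q_{n_p}(y(0))-2^{-p}.
\end{align*}
The claim follows from \eqref{y0}.
\end{proof}

\subsection{The proof}
By \eqref{small}, the series $h:=\sum_ph_p$ converges in each of the norms $|\cdot|_\rho$. Thus $h$ is smoothing and $|h|_r\le\eta$. Since every $h_p$ vanishes near the origin, $h$ vanishes there to infinite order. As the sequence $(L_p)$ is non-decreasing, we also have
$$|H-H_p|_2\le\sum_{q>p}2^{-q}e^{-L_{q-1}}\le2^{-p}e^{-L_p}.$$
Let $z$ be a solution for $H$ with $3Q(z(0))\le2^p\omega_*$, and let $z^p$ be the solution for $H_p$ with the same initial value. By \eqref{gronwall},
$$\|z(t)-z^p(t)\|_{1/2}\le2^{-p},\qquad\forall t\in[0,L_p].$$
The quadratic form $Q':=Q_{n_{p+1}}-Q_{n_p}$ satisfies $0\le Q'\le\|\cdot\|_{1/2}^2$. Therefore
$$Q'(z(t))\ge\tfrac12Q'(z^p(t))-4^{-p},\qquad\forall t\in[0,L_p].$$
Averaging and applying Proposition \ref{prop:transfer}, we find
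$$\frac1{L_p}\int_0^{L_p}Q'(z(t))\,\diff t\ge\frac\theta{16}\,Q_{n_p}(z(0))-2^{-p-1}-4^{-p},$$
which implies \eqref{transfer}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{s:5}

Let $j$ and $\tau$ be as in (D). Decreasing $\gamma$, we may assume that $\gamma\le1$ and
\begin{equation}\label{dioph}
|N\omega_j-\omega_k|\ge2\gamma w_k^{-\tau},\qquad\forall(k,N)\in\mathcal I:=(\N\times\Z)\setminus\{(j,1)\}.
\end{equation}
We look for solutions of the form $z(t)=u(\Omega t)$, where $\Omega>0$ and $u$ is $2\pi$-periodic. Write $u_k(t)=\sum_{N\in\Z}u_{k,N}e^{-iNt}$ and $\mathcal F(u):=\nabla h\circ u$. Then \eqref{pde} reads
\begin{equation}\label{fourier}
(N\Omega-\omega_k)\,u_{k,N}=\mathcal F(u)_{k,N},\qquad\forall(k,N)\in\N\times\Z.
\end{equation}

\subsection{Good frequencies}
Set $\sigma:=2\tau+3+d$. We say that $\Omega>0$ is \textit{good} if
$$|N\Omega-\omega_k|\ge\gamma w_k^{-\sigma},\qquad\forall(k,N)\in\mathcal I.$$

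\begin{lem}\label{lem:good}
The number $\omega_j$ is good, and it is accumulated by good numbers from both sides.
\end{lem}

\begin{proof}
The first claim follows from \eqref{dioph}. Let $0<\epsilon\le\omega_j/2$, and suppose that $|\Omega-\omega_j|\le\epsilon$ and $|N\Omega-\omega_k|<\gamma w_k^{-\sigma}$ for some $(k,N)\in\mathcal I$. Then $|N|\le2w_k/\omega_j$, and \eqref{dioph} gives $|N|\epsilon\ge\gamma w_k^{-\tau}$. Hence $N\ne0$ and
$$\frac{2\epsilon w_k^{\tau+1}}{\gamma\omega_j}\ge1.$$
Each such pair $(k,N)$ excludes an interval of length at most $2w_k^{-\sigma}$. The numbers in $[\omega_j-\epsilon,\omega_j+\epsilon]$ that are not good thus form a set of measure at most
$$\sum_k\frac{4w_k}{\omega_j}\cdot2w_k^{-\sigma}\cdot\Big(\frac{2\epsilon w_k^{\tau+1}}{\gamma\omega_j}\Big)^2=C\epsilon^2\sum_kw_k^{-d}.$$
This is less than $\epsilon$ when $\epsilon$ is small.
\end{proof}

\subsection{The proof}
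Let $X_s:=H^1(\R/2\pi\Z,\HH^s)$, with the norm given by
$$\|u\|_{X_s}^2:=\sum_{k,N}(1+N^2)\,w_k^{2s}\,|u_{k,N}|^2.$$
The map $\nabla h:\HH^0\to\HH^s$ has bounded derivatives and vanishes at the origin together with its differential. Since $X_0$ embeds into the continuous loops in $\HH^0$, the chain rule shows that, for $u,u'$ in the unit ball of $X_0$,
\begin{equation}\label{lip}
\|\mathcal F(u)-\mathcal F(u')\|_{X_s}\le C_s\big(\|u\|_{X_0}+\|u'\|_{X_0}\big)\|u-u'\|_{X_0}.
\end{equation}
We proceed in three steps.

\vspace{2mm}

\textbf{Step 1. The equations indexed by $\mathcal I$.} For $\Omega>0$, let $M_\Omega$ be the operator that multiplies $u_{k,N}$ by the real number $\mu_{k,N}$, where $\mu_{j,1}:=0$ and
$$\mu_{k,N}:=\frac{N\Omega-\omega_k}{\max\{(N\Omega-\omega_k)^2,\ \gamma^2w_k^{-2\sigma}\}},\qquad(k,N)\in\mathcal I.$$
Then $M_\Omega:X_{s+\sigma}\to X_s$ has norm at most $1/\gamma$, and by dominated convergence it is strongly continuous in $\Omega$. Let $\mathbf e$ be the loop whose only non-zero coefficient is $\mathbf e_{j,1}=1$. By \eqref{lip} there is $\rho_0>0$ such that, for all $\rho\in(0,\rho_0]$ and all $\Omega$, the map
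$$v\mapsto M_\Omega\mathcal F(\rho\mathbf e+v)$$
is a $\frac12$-contraction of the closed ball of radius $\rho_0$ in $X_0$. Its fixed point $v(\rho,\Omega)$ depends continuously on $(\rho,\Omega)$. By \eqref{lip}, it satisfies $\|v(\rho,\Omega)\|_{X_s}\le C_s'\rho^2$, first for $s=0$ and then for every $s$. Set
$$u=u(\rho,\Omega):=\rho\mathbf e+v(\rho,\Omega).$$
Then $u_{j,1}=\rho$, and if $\Omega$ is good then $u$ satisfies \eqref{fourier} for all $(k,N)\in\mathcal I$.

\vspace{2mm}

\textbf{Step 2. The coefficient $\mathcal F(u)_{j,1}$ is real.} By Parseval's identity,
$$0=\int_0^{2\pi}\frac{\diff}{\diff t}h(u(t))\,\diff t=4\pi\sum_{k,N}N\im\big(\overline{\mathcal F(u)_{k,N}}\,u_{k,N}\big).$$
For $(k,N)\in\mathcal I$ we have $u_{k,N}=\mu_{k,N}\mathcal F(u)_{k,N}$, so the corresponding term vanishes. What is left is $\rho\im\mathcal F(u)_{j,1}=0$.

\vspace{2mm}

\textbf{Step 3. The remaining equation.} By Step 2, equation \eqref{fourier} for $(k,N)=(j,1)$ is equivalent to the vanishing of the continuous real function
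$$f(\rho,\Omega):=\Omega-\omega_j-\rho^{-1}\mathcal F(u(\rho,\Omega))_{j,1}.$$
By \eqref{lip}, $f(\rho,\Omega)\to\Omega-\omega_j$ as $\rho\to0$. Fix $\rho_1\in(0,\rho_0]$. We claim that $f(\rho,\Omega)=0$ for some $\rho\in(0,\rho_1]$ and some good $\Omega$. If $f(\rho_1,\omega_j)=0$, there is nothing to prove. Otherwise, Lemma \ref{lem:good} provides a good $\Omega$ near $\omega_j$ such that $f(\rho_1,\Omega)$ and $\Omega-\omega_j$ have opposite signs, and then $f(\cdot,\Omega)$ has a zero in $(0,\rho_1)$.

For such a pair $(\rho,\Omega)$, the curve $z(t)=u(\Omega t)$ is a periodic solution of \eqref{pde}. It is non-constant because $u_{j,1}=\rho>0$, and $\sup_t\|z(t)\|_s\le C_s''\rho_1$ for every $s$. Letting $\rho_1\to0$ completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{lem:div}}\label{app:A}

Conditions (L) and (D) clearly exclude each other. Suppose that the frequencies are non-resonant and that (L) fails for some $j$ and $l$. Then $|\omega_k-N\omega_j|>\omega_k^{-l}$ for all $N\in\N$ and all $k\neq j$ with $\omega_k\ge l$. Each of the finitely many other $\omega_k$ with $k\neq j$ has positive distance from $\omega_j\N$. Hence (D) holds.

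Consider now the frequencies \eqref{freq}. Fix $j$ and a non-trivial compact interval $J\subset(0,+\infty)$, and set $q_k(m):=\omega_k/\omega_j$ and $x_k:=(1+\lambda_k)^\nu$. We compute
$$q_k'(m)=-\nu\,q_k(m)\,\frac{\lambda_k-\lambda_j}{(\lambda_k+m)(\lambda_j+m)}.$$
Thus there are $c,C>0$ such that, for all $k$ with $\lambda_k>\lambda_j$,
\begin{equation}\label{ratio}
q_k\le Cx_k\quad\text{and}\quad-q_k'\ge cx_k\qquad\text{on }J.
\end{equation}

For $l\in\N$, let $O_{j,l}$ be the open set of those $m$ for which there are $k,N\in\N$ with $\omega_k>l$ and $0<|\omega_k-N\omega_j|<\omega_k^{-l}$. By \eqref{ratio}, for $k$ large the strictly decreasing function $q_k$ takes a value $N\in\N$ at an interior point $m_*$ of $J$. Every $m\neq m_*$ sufficiently close to $m_*$ then belongs to $O_{j,l}$. Since $J$ is arbitrary, $O_{j,l}$ is dense, and (L) holds on the residual set $\bigcap_{j,l}O_{j,l}$.

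Finally, take $j=1$, so that \eqref{ratio} holds for all $k\ge2$. The set of $m\in J$ with $\operatorname{dist}(q_k(m),\Z)<x_k^{-d}$ is a union of at most $Cx_k+2$ intervals, each of length at most $2c^{-1}x_k^{-d-1}$. By \eqref{weyl} the measures of these sets are summable, so almost every $m\in J$ belongs to only finitely many of them. If we also discard the countably many $m$ for which some $q_k(m)$ with $k\ge2$ is an integer, then (D) holds. \qed

\end{document}
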